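\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Clasps, trees, and undetected closed essential surfaces\\ in knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casella, Katerba and Tillmann showed by computer that ideal points of the character variety detect no closed essential surface in the exteriors of the knots $10_{152}$, $10_{153}$ and $10_{154}$. We give a short proof by hand, which cuts each knot into two tangles and compares fixed sets in a tree. It treats the three knots at once, and applies unchanged to an infinite family of knots and to every discretely valued field.
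\end{abstract}

\section{Introduction}

Throughout, $N$ is the exterior of a knot $K\subset S^3$ and $\Gamma=\pi_1(N)$. A properly embedded orientable surface in a 3--manifold is \emph{essential} if its components are $\pi_1$--injective and none is a sphere or boundary parallel. A 3--manifold containing a closed essential surface is called \emph{large}.

A representation of $\Gamma$ into $\SL_2$ of a discretely valued field gives an action on a tree. If no vertex is fixed, the theory of Culler and Shalen \cite{CS} associates essential surfaces to the action, and these are said to be \emph{detected}. Such actions arise from ideal points of curves in the $\SL_2(\CC)$--character variety. They also arise from \emph{algebraic non-integral} (ANI) representations, that is, representations over a number field in which some trace is not an algebraic integer.

Some surfaces escape detection. For closed manifolds there are examples due to Motegi \cite{Mot}, Boyer and Zhang \cite{BZ}, and Schanuel and Zhang \cite{SZ}; for boundary slopes of knots, see Chesebro and Tillmann \cite{CT}. The hyperbolic knots $10_{152}$, $10_{153}$ and $10_{154}$ have large exteriors \cite{BCT}, and Casella, Katerba and Tillmann proved the following about them.

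\begin{thm}[\cite{CKT}]\label{thm:main}
If $K$ is one of $10_{152}$, $10_{153}$, $10_{154}$, then no ideal point of the character variety of $N$ detects a closed essential surface.
\end{thm}

Their proof, the only earlier one we know of, uses a criterion of Chesebro \cite{Che} to reduce the statement to the finite generation of a module. This is then checked for each knot with Gr\"obner bases; the run for $10_{154}$ took 62 hours on a cluster. The proof given here needs no computer, no equations for the character variety and no module theory. Each of the three knots is a union of two tangles, each the sum of a clasp and a rational tangle of odd denominator. We call such knots \emph{clasped} (see \S\ref{sec:tangles} for the precise definition) and prove a stronger statement.

\begin{thm}\label{thm:integral}
Let $K$ be a clasped knot, let $F$ be a field with a discrete valuation and valuation ring $\OO$, and let $\rho\colon\Gamma\to\SL_2(F)$ be a representation. If $\tr\rho(\gamma)\in\OO$ for all $\gamma\in\pi_1(\partial N)$, then $\tr\rho(\gamma)\in\OO$ for all $\gamma\in\Gamma$.
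\end{thm}

The proof has two steps. A parity argument, which uses only the meridian, shows that the group of each tangle fixes a vertex of the tree. Following an eigenvector once around the knot then shows that the two groups fix a common vertex.

Several ingredients have precedents. Ohtsuki \cite{Oht} studied two-bridge knots through the action of their meridians on trees. Our ratio of width to height is a tree version of the colouring fraction of a tangle \cite{KL}, and it adds under tangle sum as slopes do in the work of Hatcher and Oertel \cite{HO}. Paoluzzi and Porti \cite{PP} and Wang \cite{Wang} cut along Conway spheres in order to construct ideal points that detect those spheres. Wang treats tangles of the kind used here, and also splits the longitude into four pieces.

Theorem~\ref{thm:integral} applies directly to ANI-representations. It therefore also gives the answer found in \cite{CKT} to a question of Schanuel and Zhang \cite{SZ}.

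\begin{cor}[\cite{CKT}]\label{cor:ani}
Infinitely many large closed hyperbolic 3--manifolds admit no ANI-representation into $\PSL_2(\CC)$.
\end{cor}

Section~\ref{sec:tangles} describes the knots and their Wirtinger generators. Section~\ref{sec:trees} recalls the standard facts about trees that we need, and Section~\ref{sec:main} contains the proofs.

\section{Tangle groups}\label{sec:tangles}

A \emph{tangle} is the part of a knot diagram inside a disc whose boundary meets the knot in four points NW, NE, SW, SE. The sum $T+T'$ places $T'$ to the right of $T$. A \emph{rational} tangle is built from two horizontal arcs (fraction $0/1$) or two vertical arcs (fraction $1/0$) by attaching crossings one at a time. A crossing attached at the left or right changes the fraction $p/q$ to $(p\pm q)/q$, and one attached at the top or bottom changes it to $p/(q\pm p)$. A \emph{clasp} is a vertical twist of two crossings, of either handedness; its fraction is $\pm1/2$.

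A \emph{clasped tangle} is a sum $C+R$ or $R+C$, where $C$ is a clasp and $R$ is rational with odd denominator. One of its two strings joins the left ends and the other joins the right ends. One string lies entirely in $C$ and has a single undercrossing; we call it the \emph{short string}. A knot is \emph{clasped} if it has a diagram made by joining a clasped tangle $A$ to a clasped tangle $B$ that has been given a quarter turn, as in Figure~\ref{fig}. Thus the left and right pairs of ends of $A$ are the top and bottom pairs of $B$, and conversely.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick,rounded corners] (0.5,1.7)--(-0.7,1.7)--(-0.7,2.7)--(6.7,2.7)--(6.7,1.7)--(0.5,1.7);
\draw[thick,rounded corners] (0.5,0.3)--(-0.7,0.3)--(-0.7,-0.7)--(6.7,-0.7)--(6.7,0.3)--(0.5,0.3);
\draw[thick] (4.7,0.5)--(4.7,1.5) (5.7,0.5)--(5.7,1.5);
\draw[fill=white] (0,0) rectangle (1,2);
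\draw[fill=white] (1.6,0) rectangle (2.6,2);
\draw[fill=white] (4.4,1.3) rectangle (6,2);
\draw[fill=white] (4.4,0) rectangle (6,0.7);
\node at (0.5,1) {$C$}; \node at (2.1,1) {$R$};
\node at (5.2,1.65) {$C'$}; \node at (5.2,0.35) {$R'$};
\draw[dashed] (-0.3,-0.3) rectangle (2.9,2.3);
\draw[dashed] (4.1,-0.3) rectangle (6.3,2.3);
\node at (-0.65,1) {$A$}; \node at (6.65,1) {$B$};
\node[below] at (3.5,-0.7) {$\mu_1$}; \node[above] at (3.5,2.7) {$\mu_2$};
\node[above] at (3.5,1.7) {$\mu_3$}; \node[above] at (3.5,0.3) {$\mu_4$};
\end{tikzpicture}
\caption{A clasped knot. The tangle $B=C'+R'$ is drawn after a quarter turn.}\label{fig}
\end{figure}

In Rolfsen's table \cite[Appendix C]{Rol}, the Conway symbols \cite{Con} of our three knots are
\[
10_{152}=(3,2)\,{-}(3,2),\qquad 10_{153}=(3,2)\,{-}(21,2),\qquad 10_{154}=(21,2)\,{-}(21,2).
\]
Here $(3,2)$ and $(21,2)$ are the tangle sums $\frac13+\frac12$ and $\frac23+\frac12$. The minus sign switches all crossings of the second tangle, and juxtaposition adds the second tangle to a diagonal reflection of the first. A diagonal reflection of a clasped tangle is a quarter turn of a clasped tangle, so \emph{all three knots are clasped}.

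We identify each arc of the diagram with its Wirtinger generator. For a tangle $T$, let $\Gamma_T\le\Gamma$ be the subgroup generated by the arcs that meet $T$, and call the arcs $x_{NW},x_{NE},x_{SW},x_{SE}$ the \emph{ends} of $T$. The loop that passes beneath $T$ from top to bottom represents
\begin{equation}\label{eq:z}
z=x_{NW}^{\pm1}\,x_{SW}^{\pm1}=x_{NE}^{\pm1}\,x_{SE}^{\pm1},
\end{equation}
with signs given by the orientations. The tangles $T$, $T'$ and $T+T'$ have the same $z$.

Attaching a crossing replaces two adjacent ends $x,y$ by $y$ and $y^{\pm1}xy^{\mp1}$, which generate the same subgroup. Hence the group of a rational tangle is generated by its two initial arcs, and also by its four ends. The group of a clasp is generated by its two overcrossing arcs $x,y$. These are diagonally opposite ends, and the string containing $x$ has ends $x$ and $y^{\pm1}xy^{\mp1}$.

Now let $K$ be clasped. Orient it, and label the arcs $\mu_1,\dots,\mu_4$ at the four points between $A$ and $B$, so that $K$ runs from $\mu_1$ to $\mu_2$ along the short string of $A$, from $\mu_2$ to $\mu_3$ along the short string of $B$, then through $A$ to $\mu_4$, and through $B$ back to $\mu_1$.

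\begin{lem}\label{lem:group}
There are $g_1,g_3\in\Gamma_A$ and $g_2,g_4\in\Gamma_B$ with the following properties.
\begin{enumerate}
\item $\mu_{i+1}=g_i\mu_ig_i^{-1}$ (indices mod $4$), and $\lambda=g_4g_3g_2g_1$ lies in the peripheral subgroup containing $\mu_1$.
\item $\mu_4$ equals $\mu_1\mu_2^{-1}\mu_3$ or $\mu_3\mu_2^{-1}\mu_1$.
\item $\Gamma_A=\langle\mu_1,\dots,\mu_4,g_1\rangle$ and $\Gamma_B=\langle\mu_1,\dots,\mu_4,g_2\rangle$.
\item $\Gamma_A$ is generated by $\Gamma_A$--conjugates of $\mu_1$ and $\mu_4$, and $\Gamma_B$ by $\Gamma_B$--conjugates of $\mu_3$ and $\mu_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_i$ be the product of the conjugating letters in the Wirtinger relations met between $\mu_i$ and $\mu_{i+1}$. Then $\lambda$ is the blackboard longitude, which gives (1). The four points are in cyclic order around $A$, and $K$ alternately enters and leaves $A$ at them, so (2) is \eqref{eq:z}. The two overcrossing arcs of the clasp in $A$ are $g_1^{\pm1}$ and one of $\mu_1,\mu_2$, so they lie in $\langle\mu_1,\dots,\mu_4,g_1\rangle$. Each end of the other summand is an end of the clasp or of $A$. This proves (3) for $A$, and $B$ is the same. Finally, (4) holds because each tangle has two strings.
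\end{proof}

\section{Elements of the theory of trees}\label{sec:trees}

Let a group act on a simplicial tree without inversions. The fixed set $\Fix H$ of a subgroup or element $H$ is empty or a subtree. Three subtrees that meet pairwise have a common vertex (Helly's property). Two disjoint subtrees are joined by a unique shortest segment, their \emph{bridge}. A nondegenerate segment is the bridge exactly when it meets one subtree only in its first vertex and the other only in its last. The next lemma is well known; see \cite[\S I.6]{Ser} and \cite[\S1]{CM}.

\begin{lem}\label{lem:product}
If $x$ and $y$ each fix a vertex, then $xy$ has translation length $2\dist(\Fix x,\Fix y)$. If this is positive, the axis of $xy$ meets each of $\Fix x$ and $\Fix y$ in exactly one vertex.
\end{lem}

\begin{proof}
If the fixed trees meet, then $xy$ fixes a vertex. Otherwise let $[P,Q]$ be the bridge from $\Fix x$ to $\Fix y$. The path through $y^{-1}P,\ Q,\ P,\ xQ$ does not backtrack, and $xy$ carries its first third to its last third, preserving direction. So the path lies on the axis, and the translation length is $2\dist(P,Q)$. The edges of the axis at $P$ are the first edge of the bridge and its image under $x$, and $x$ fixes neither. The same argument applies to $y$ at $Q$.
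\end{proof}

Let $F$ have a discrete valuation $v$, with valuation ring $\OO$ and uniformizer $\pi$. We recall the tree $\TT_v$ of $\SL_2(F)$ from \cite[\S II.1]{Ser}. Its vertices are the homothety classes $[L]$ of $\OO$--lattices in $F^2$, and the edges at $[L]$ correspond to the lines in $L/\pi L$. In a suitable basis, any segment of length $n$ has vertices $[\pi^{-i}\OO\oplus\OO]$, $0\le i\le n$. The group $\SL_2(F)$ acts without inversions. An element fixing $[L]$ preserves $L$, and an element fixes some vertex if and only if its trace lies in $\OO$.

\begin{thm}[{Culler--Shalen \cite[\S2]{CS}; see also \cite[\S1.3]{CGLS}}]\label{thm:cs}
Let $\rho\colon\Gamma\to\SL_2(F)$ be a representation with some trace outside $\OO$.
\begin{enumerate}
\item If $\Sigma$ is an essential surface associated to the action on $\TT_v$, then the fundamental group of each component of $N-\Sigma$ fixes a vertex. In particular, if $\Sigma$ is closed, then all peripheral traces lie in $\OO$.
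\item If some peripheral trace lies outside $\OO$, then any primitive $\alpha\in\pi_1(\partial N)$ with $\tr\rho(\alpha)\in\OO$ represents a boundary slope.
\end{enumerate}
\end{thm}

Part (2) is needed only for Corollary~\ref{cor:ani}.

\section{Main Results}\label{sec:main}

Suppose that $\Gamma$ acts on a tree without inversions and that a meridian fixes a vertex. Then every arc of the diagram has a nonempty fixed tree. Define the \emph{height} and \emph{width} of a tangle $T$ by
\begin{align*}
h(T)&=\dist(\Fix x_{NW},\Fix x_{SW})=\dist(\Fix x_{NE},\Fix x_{SE}),\\
w(T)&=\dist(\Fix x_{NW},\Fix x_{NE})=\dist(\Fix x_{SW},\Fix x_{SE}).
\end{align*}
The two expressions for $h(T)$ agree because, by \eqref{eq:z} and Lemma~\ref{lem:product}, each is half the translation length of $z$. A quarter turn exchanges $h$ and $w$. So the expressions for $w(T)$ also agree, and the next lemma has a counterpart for tangles stacked vertically.

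\begin{lem}\label{lem:sum}
\begin{enumerate}
\item We have $h(T+T')=h(T)=h(T')$. If this number is positive, then $w(T+T')=|w(T)\pm w(T')|$.
\item If $h(T)=0$, then $w(T)=\dist(U,V)$, where $U$ is the tree fixed by both left ends of $T$ and $V$ is the tree fixed by both right ends.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The three tangles have the same $z$, hence the same height. If it is positive, then by Lemma~\ref{lem:product} the fixed trees of the top left, top middle and top right arcs each meet the axis of $z$ in a single vertex. The three widths are therefore the distances between three points on a line.

(2) The trees $U$ and $V$ are nonempty, and the claim is clear if they meet. Otherwise $z$ fixes both of them, and hence fixes their bridge. If one left end fixed the first edge of the bridge, then by \eqref{eq:z} the other would too, and the edge would lie in $U$. So neither left end fixes the first edge, and likewise neither right end fixes the last. Thus this segment is also the bridge from $\Fix x_{NW}$ to $\Fix x_{NE}$.
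\end{proof}

\begin{lem}\label{lem:rational}
Let $T$ be a clasp or a rational tangle of odd denominator. If $h(T)=0$, then $\Gamma_T$ fixes a vertex. If $h(T)>0$, then $w(T)/h(T)$ equals $1/2$ in the first case and is a fraction with odd denominator in the second.
\end{lem}

\begin{proof}
For a clasp with overcrossing arcs $x,y$, put $\delta=\dist(\Fix x,\Fix y)$. Then
\[
w=\dist(y^{\pm1}\Fix x,\Fix y)=\delta,\qquad h=\dist(\Fix x,\,y^{\pm1}\Fix x)=2\delta.
\]
Indeed, when $\delta>0$, the bridge from $\Fix x$ to $\Fix y$ and its image under $y^{\pm1}$ together form the bridge from $\Fix x$ to $y^{\pm1}\Fix x$. If $h=0$, then $\delta=0$, so $\Gamma_T=\langle x,y\rangle$ fixes a vertex.

For a rational tangle of fraction $p/q$, let $\delta$ be the distance between the fixed trees of its two initial arcs. We claim that $(w,h)=(p'\delta,q'\delta)$ for nonnegative integers $p'\equiv p$ and $q'\equiv q \pmod 2$. This is clear before any crossing is attached. A single crossing has equal width and height, because its overcrossing arc carries the fixed tree of one undercrossing arc to that of the other. So attaching a crossing at the left or right changes $(w,h)$ to $(|w\pm h|,h)$. For $h>0$ this is Lemma~\ref{lem:sum}(1). For $h=0$ it follows from Lemma~\ref{lem:sum}(2), since $U$ and $V$ do not change. In the same way, a crossing at the top or bottom changes $(w,h)$ to $(w,|h\pm w|)$. The claim follows by induction. If $q$ is odd then so is $q'$. Hence either $h>0$ and $w/h=p'/q'$, or $\delta=0$ and $\Gamma_T$ fixes a vertex.
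\end{proof}

\begin{pro}\label{pro:halves}
If $K$ is clasped and a meridian fixes a vertex, then each of $\Gamma_A$ and $\Gamma_B$ fixes a vertex.
\end{pro}

\begin{proof}
The quarter turn gives $h(B)=w(A)$ and $w(B)=h(A)$. Suppose that $h(A)>0$. By Lemmas~\ref{lem:sum}(1) and~\ref{lem:rational},
\[
\frac{w(A)}{h(A)}=\Bigl|\frac12\pm\frac{p'}{q'}\Bigr|=\frac{|q'\pm2p'|}{2q'}\qquad\text{with $q'$ odd},
\]
which is an odd integer divided by an even one. In particular $h(B)=w(A)>0$, so $w(B)/h(B)$ has the same form. This is impossible, since the two ratios are reciprocal. Thus $h(A)=0$, and by symmetry $w(A)=h(B)=0$.

Let $U$, $M$, $V$ be the trees fixed by the left, middle and right pairs of arcs in the sum $A$. Both summands have height $0$, so Lemma~\ref{lem:rational} shows that $M$ meets $U$ and meets $V$. Since $w(A)=0$, Lemma~\ref{lem:sum}(2) shows that $U$ meets $V$. By Helly's property these six arcs fix a common vertex, and they generate $\Gamma_A$. The same argument applies to $B$.
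\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We suppress $\rho$ from the notation. After passing to a finite extension of $F$ and extending the valuation, we may assume that the eigenvalues $m^{\pm1}$ of $\mu_1$ lie in $F$. They are units, since $\tr\mu_1\in\OO$. We may also assume that $\mu_1\ne\pm I$, as otherwise the image of $\Gamma$ lies in $\{\pm I\}$.

It suffices to show that $\Gamma=\langle\Gamma_A,\Gamma_B\rangle$ fixes a vertex of $\TT_v$. Suppose it does not. By Proposition~\ref{pro:halves}, $\Fix\Gamma_A$ and $\Fix\Gamma_B$ are then disjoint subtrees. Choose a basis in which their bridge runs from $[L_A]$ to $[L_B]$, where
\[
L_A=\OO\oplus\OO,\qquad L_B=\pi^{-n}\OO\oplus\OO,\qquad n\ge1.
\]
Each $\mu_i$ preserves both lattices, so it fixes the bridge. Its matrices in the evident bases of $L_A$ and $L_B$ have the form
\begin{equation}\label{eq:matrices}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
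\quad\text{and}\quad
\begin{pmatrix}a&\pi^nb\\ \pi^{-n}c&d\end{pmatrix},
\qquad a,b,d\in\OO,\quad c\in\pi^n\OO.
\end{equation}
By Lemma~\ref{lem:group}(3), $g_1$ moves the first edge of the bridge and $g_2$ moves the last.

\medskip
\noindent\emph{Eigenvectors.} For a nonzero vector $e=(\xi,\eta)$ put
\[
v_A(e)=\min\{v(\xi),v(\eta)\},\qquad v_B(e)=\min\{v(\xi)+n,v(\eta)\},\qquad \varphi(e)=v_B(e)-v_A(e).
\]
The function $v_A$ is $\Gamma_A$--invariant, $v_B$ is $\Gamma_B$--invariant, and $\varphi(e)$ is $v(\eta)-v(\xi)$ truncated to the interval $[0,n]$. So $\varphi(e)>0$ exactly when the line $Fe$ reduces in $L_A/\pi L_A$ to the line of the first edge of the bridge. Likewise, $\varphi(e)<n$ exactly when it reduces in $L_B/\pi L_B$ to the line of the last edge.

Let $e_1$ be any eigenvector of $\mu_1$, and put $e_{i+1}=g_ie_i$ and $\varphi_i=\varphi(e_i)$. Since $g_1$ and $g_2$ move the edges just mentioned,
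\begin{equation}\label{eq:minmax}
\min\{\varphi_1,\varphi_2\}=0,\qquad \max\{\varphi_2,\varphi_3\}=n.
\end{equation}
As $\lambda$ commutes with the nonscalar matrix $\mu_1$, the vector $e_5=\lambda e_1$ is a multiple of $e_1$. The multiplier is a unit, because $\tr\lambda\in\OO$. Therefore
\[
v_A(e_1)=v_A(e_2),\quad v_B(e_2)=v_B(e_3),\quad v_A(e_3)=v_A(e_4),\quad v_B(e_4)=v_B(e_1),
\]
and so $\varphi_1+\varphi_3=\varphi_2+\varphi_4$. If $\varphi_1>0$, then \eqref{eq:minmax} gives $\varphi_2=0$ and $\varphi_3=n$, whence $\varphi_4>n$. If $\varphi_3<n$, it gives $\varphi_2=n$ and $\varphi_1=0$, whence $\varphi_4<0$. Both are impossible. Thus \emph{$\varphi=0$ on every eigenvector of $\mu_1$, and $\varphi=n$ on every eigenvector of $\mu_3$}.

\medskip
\noindent\emph{Congruences.} It follows that, for each of the eigenvalues $m$ and $m^{-1}$, the matrix $\mu_1$ has an eigenvector $(u,1)$ with $u\in\OO$. Write $\mu_1$ as in \eqref{eq:matrices} and work modulo $\pi^n$. The equations $cu+d=m^{\pm1}$ give $d\equiv m\equiv m^{-1}$. Then $a=m+m^{-1}-d\equiv m$, and $b=(m^{\pm1}-a)u\equiv0$. So $\mu_1$ acts on $L_A/\pi^nL_A$ as the scalar $m$, and hence so does $\mu_2=g_1\mu_1g_1^{-1}$. The same calculation in the basis of $L_B$, with the coordinates exchanged, shows that $\mu_3$ acts on $L_B/\pi^nL_B$ as the scalar $m$.

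By \eqref{eq:matrices}, each of $\mu_1,\mu_2,\mu_3$ is therefore upper triangular modulo $\pi^n$ with both diagonal entries $m$. By Lemma~\ref{lem:group}(2), so is $\mu_4$. Now let $a,b,c,d$ be the entries of $\mu_4$. Since $m$ is an eigenvalue of $\mu_4$,
\[
bc=(a-m)(d-m)\in\pi^{2n}\OO,
\]
so $v(b)>0$ or $v(c)>n$. In the first case $\mu_4$ acts as a scalar on $L_A/\pi L_A$, as does $\mu_1$. By Lemma~\ref{lem:group}(4), all of $\Gamma_A$ then acts by scalars, and so fixes every edge at $[L_A]$. In the second case $\mu_4$ and $\mu_3$ act as scalars on $L_B/\pi L_B$, so $\Gamma_B$ fixes every edge at $[L_B]$. Either conclusion contradicts the definition of the bridge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An ideal point of a curve $X$ in the character variety determines a discrete valuation on a finite extension $F$ of $\CC(X)$, and a tautological representation $\Gamma\to\SL_2(F)$ whose traces are the trace functions on $X$ \cite{CS}. These functions generate the coordinate ring of $X$, so one of them has a pole at the ideal point and lies outside $\OO$. The knot is clasped by \S\ref{sec:tangles}, so by Theorem~\ref{thm:integral} some peripheral trace lies outside $\OO$. By Theorem~\ref{thm:cs}(1), no associated surface is closed.
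\end{proof}

\begin{rem}
No crossing signs entered the argument, and it applies to every clasped knot. The family is infinite, since it contains reduced alternating diagrams with arbitrarily many crossings. Members whose two rational summands are non-integral are arborescent knots of type~II in the sense of Wu, and so have large exteriors \cite[\S3]{Wu}. The characteristic of $F$ was arbitrary, so the argument also covers the ideal points in positive characteristic studied in \cite{GT}.
\end{rem}

The corollary now follows by the Dehn filling argument of \cite{CKT}, with Theorem~\ref{thm:integral} in place of Chesebro's comparison of ANI-representations with ideal points.

\begin{proof}[Proof of Corollary~\ref{cor:ani}]
Take $K=10_{152}$. Every non-integral filling of a type~II knot is hyperbolic and Haken \cite[Theorem 3.1]{Wu}, and $N$ has only finitely many boundary slopes \cite{Hat}. So there are infinitely many large closed hyperbolic manifolds $N(\alpha)$, distinguished by their homology, for which $\alpha$ is not a boundary slope.

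Suppose one of them has an ANI-representation into $\PSL_2(\CC)$. Since $H^2(N;\ZZ/2)=0$, the induced representation of $\Gamma$ lifts to $\rho\colon\Gamma\to\SL_2(F)$ for a number field $F$, and $\rho(\alpha)=\pm I$. Choose a prime of $F$ at which some trace is not integral. By Theorem~\ref{thm:integral}, some peripheral trace is not integral at that prime. Theorem~\ref{thm:cs}(2) then makes $\alpha$ a boundary slope, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BZ} S.~Boyer and X.~Zhang, On Culler--Shalen seminorms and Dehn filling, \emph{Ann. of Math.} 148 (1998).

\bibitem{BCT} B.~Burton, A.~Coward and S.~Tillmann, Computing closed essential surfaces in knot complements, \emph{Proc. 29th Annual Symposium on Computational Geometry}, ACM, 2013.

\bibitem{CKT} A.~Casella, C.~Katerba and S.~Tillmann, Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3--manifolds, arXiv:1808.02535.

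\bibitem{Che} E.~Chesebro, Closed surfaces and character varieties, \emph{Algebr. Geom. Topol.} 13 (2013).

\bibitem{CT} E.~Chesebro and S.~Tillmann, Not all boundary slopes are strongly detected by the character variety, \emph{Comm. Anal. Geom.} 15 (2007).

\bibitem{Con} J.~H.~Conway, An enumeration of knots and links, and some of their algebraic properties, in \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970, 329--358.

\bibitem{CGLS} M.~Culler, C.~Gordon, J.~Luecke and P.~Shalen, Dehn surgery on knots, \emph{Ann. of Math.} 125 (1987).

\bibitem{CM} M.~Culler and J.~Morgan, Group actions on $\mathbb{R}$--trees, \emph{Proc. London Math. Soc.} 55 (1987).

\bibitem{CS} M.~Culler and P.~Shalen, Varieties of group representations and splittings of 3--manifolds, \emph{Ann. of Math.} 117 (1983).

\bibitem{GT} G.~Garden and S.~Tillmann, An invitation to Culler--Shalen theory in arbitrary characteristic, arXiv:2411.06859.

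\bibitem{Hat} A.~Hatcher, On the boundary curves of incompressible surfaces, \emph{Pacific J. Math.} 99 (1982).

\bibitem{HO} A.~Hatcher and U.~Oertel, Boundary slopes for Montesinos knots, \emph{Topology} 28 (1989).

\bibitem{KL} L.~Kauffman and S.~Lambropoulou, On the classification of rational tangles, \emph{Adv. in Appl. Math.} 33 (2004).

\bibitem{Mot} K.~Motegi, Haken manifolds and representations of their fundamental groups in $\SL(2,\CC)$, \emph{Topology Appl.} 29 (1988).

\bibitem{Oht} T.~Ohtsuki, Ideal points and incompressible surfaces in two-bridge knot complements, \emph{J. Math. Soc. Japan} 46 (1994).

\bibitem{PP} L.~Paoluzzi and J.~Porti, Conway spheres as ideal points of the character variety, arXiv:1008.4673.

\bibitem{Rol} D.~Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{SZ} S.~Schanuel and X.~Zhang, Detection of essential surfaces in 3--manifolds with $\SL_2$--trees, \emph{Math. Ann.} 320 (2001).

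\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Wang} Y.~Wang, Real ideal points, Conway spheres, and left-orderable Dehn fillings, arXiv:2608.26564.

\bibitem{Wu} Y.-Q.~Wu, Dehn surgery on arborescent knots and links -- a survey, arXiv:math/9704221. The results quoted are proved in Y.-Q.~Wu, Dehn surgery on arborescent knots, \emph{J. Differential Geom.} 43 (1996).

\end{thebibliography}

\end{document}
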